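# Instanton Gas at Finite Driving Amplitude in Presence of Classical Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the instanton formula, including its prefactor, for the width of the ground zone of the Euclidean driven pendulum. The range of validity is explicit. It includes finite amplitudes, low frequencies and any number of independent frequencies. We also prove that the driving never narrows the zone, whatever its parameters, and that every nonzero force widens it exponentially in the semiclassical limit.

## 1. Introduction

A periodic force can change a tunneling rate by orders of magnitude. Enhancement was seen numerically by Lin and Ballentine [1], and almost complete suppression by Grossmann, Dittrich, Jung and Hänggi [2]. Explanations based on level crossings [3], nonlinear resonances and complex trajectories are reviewed in Ref. [4].

An approach in Euclidean time was proposed in Ref. [5]. There the instanton of a periodic potential is replaced by a family of solutions filling the stochastic layer. The width of the ground zone acquires the factor $\exp(\pi\Delta H/\omega_0)$, where $\Delta H$ is the width of the layer and $\hbar=1$. For the Euclidean Hamiltonian $p^2/2-\omega_0^2\cos x+\epsilon x\cos\nu t$, Kuvshinov and Kuzmin [6] estimated the range of this method as
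$$
\bar\epsilon\ll\alpha\ll1,\qquad \nu>\omega_0,\qquad \bar\epsilon^{1/2}\ll1, \tag{1.1}
$$
where $\bar\epsilon=\epsilon/\omega_0^2$ and $\alpha$ is the nonlinearity parameter. They also raised two further problems: forces with several independent frequencies, and destructive interference of instanton contributions. Later work on kicked double wells [7] again relies on estimates of the layer and on numerical comparison.

Rigorous instanton asymptotics are classical for static potentials [8, 9]. For the related problem of activated escape in driven diffusions, see the asymptotic calculations of Ref. [10] and the theorem of Ref. [11] on slow driving. We know of no rigorous treatment of the zone width in the model of Ref. [6].

Here we replace (1.1) by a much larger explicit domain and prove the instanton formula in it. Nothing is assumed about the stochastic layer, the resonances or the arithmetic of the frequencies. The interference problem is settled for all parameters. As in Ref. [6], the force is a real oscillating function of *Euclidean* time, and all results concern that model.

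Several tools are borrowed. The filling of wells and the flux formula come from the static theory [9]. Condition (H) below asks for a strict subsolution in the sense of weak KAM theory [12]. The WKB argument follows the vanishing viscosity method [13], and the last proof uses the duplicate variables of Ref. [14].

## 2. Instanton approach at finite driving amplitude

### 2.1. The model and the range of validity

Consider the Euclidean Hamiltonian
$$
H=\frac{p^2}{2}-\omega_0^2\cos x+xF(t),\qquad F(t)=\sum_{j=1}^M\epsilon_j\cos(\varphi_j+\nu_jt),
$$
with distinct $\nu_j>0$. The phases $\varphi_t=\varphi+\nu t$ densely fill a torus $\Omega$, whose dimension $d$ is the number of independent frequencies. A bar denotes the mean over $\Omega$ with the normalized measure $d\varphi$. Time averages of continuous functions converge to this mean uniformly. Functions on $\Omega$ are evaluated at $\varphi_t$, a dot denotes the time derivative, and a prime the space derivative.

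Shift $x$ by $\pi$, so that the wells lie at $2\pi n$. Then put $x=z+\xi$, where $\xi=\sum_j\epsilon_j\nu_j^{-2}\cos\varphi_j$. Up to a total derivative, the Lagrangian is $\dot z^2/2+W$, and the evolution equation is
$$
\hbar\,\partial_tu=\frac{\hbar^2}{2}u''-Wu,\qquad W=\omega_0^2\,[1-\cos(z+\xi)]. \tag{2.1}
$$
Let $\mathcal U_\theta(T,\varphi)$ be its evolution operator on continuous functions with $u(z+2\pi)=e^{i\theta}u(z)$. Using the supremum norm, we define the ground zone and its width by
$$
E(\theta)=-\lim_{T\to\infty}\frac{\hbar}{T}\log\sup_\varphi\|\mathcal U_\theta(T,\varphi)\|,\qquad \Delta=E(\pi)-E(0).
$$
The limit exists by subadditivity. For a periodic force, $E(\theta)$ is the real part of the lowest Euclidean quasienergy. For $F=0$ it is the usual lowest band $E_{\rm st}(\theta)$.

We need only one classical condition. It says that there is a ground trajectory $z=r(\varphi_t)$, unique modulo $2\pi$, and that leaving it costs action.

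**Condition (H).** There are smooth functions $r(\varphi)$, $e(\varphi)$ and $g(y,\varphi)$, the last one $2\pi$-periodic in $y=z-r$, such that
$$
\frac{\dot z^2}{2}+W-e-\frac{dg}{dt}=L\equiv\frac12\,[\dot y-b(y,\varphi)]^2+U(y,\varphi),
$$
with $b(0,\varphi)=U(0,\varphi)=0$ and $U\ge c\,(1-\cos y)$.

Here and below, $c$ and $C$ are positive constants. Condition (H) implies
$$
c\,(\dot y^2+1-\cos y)\le L\le C\,(\dot y^2+1-\cos y). \tag{2.2}
$$

**Proposition.** *Condition (H) holds if*
$$
\mu\equiv\sum_j\frac{|\epsilon_j|}{\nu_j^2+\omega_0^2}\,\max\Big(1,\frac{\omega_0}{\nu_j}\Big)\le0.73. \tag{2.3}
$$
*For a single harmonic it also holds if*
$$
|J_0(\epsilon/\nu^2)|\ge4.3\,\omega_0^2/\nu^2, \tag{2.4}
$$
*where $J_0$ is the Bessel function.*

For one harmonic with $\nu\ge\omega_0$, condition (2.3) reads $\bar\epsilon\le0.73\,(1+\nu^2/\omega_0^2)$, which contains the whole range (1.1). Condition (2.4) admits every value of $\epsilon/\nu^2$ except the zeros of $J_0$, once $\nu$ is large enough.

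Let $S_\pm$ be the infimum of $\int_{-\infty}^\infty L\,dt$ over all phases and all paths from $y=0$ to $y=\pm2\pi$. Put $S=\min(S_+,S_-)$, which is positive by (2.2). We call such a path with action $S$ a *minimal instanton*.

**Theorem 1.** *Under (H), $\hbar\log\Delta\to-S$ as $\hbar\to0$. Moreover, for every $\theta\in2\pi\mathbb Q$ and every $\eta>0$,*
$$
E(\theta)-E(0)=\frac{\Delta}{2}(1-\cos\theta)+O\big(e^{-(2S-\eta)/\hbar}\big). \tag{2.5}
$$

To state the prefactor, we first fix the position of the instanton in time. Let $f(y,\varphi)$ be smooth on $[0,2\pi]\times\Omega$, negative at $y=0$ and positive at $y=2\pi$, with $0$ a regular value. We require $\dot f>0$ along every minimal instanton where it meets the section $\Sigma=\{f=0\}$. We show below that such an $f$ always exists.

Let $\mathcal S_+(y,\varphi)$ be the least action of paths from $0$ to $2\pi$ that pass through $y$ at time $0$, when the phase is $\varphi$. Consider the Jacobi equation $\ddot\zeta=W''\zeta$. On the ground trajectory, let $\zeta_0^\pm$ be its solutions that decay as $t\to\pm\infty$ and equal $1$ at $t=0$. On the two halves of the minimizing path, let $\zeta^\pm$ be the solutions with $\zeta^\pm/\zeta_0^\pm\to1$ as $t\to\pm\infty$. Put
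$$
A_+=\sqrt{\frac{\hbar}{2\pi}}\int\delta(f)\,\dot f\,
\left[\frac{\dot\zeta_0^-(0)-\dot\zeta_0^+(0)}{\zeta^-(0)\,\zeta^+(0)}\right]^{1/2}
e^{-\mathcal S_+/\hbar}\,dy\,d\varphi . \tag{2.6}
$$
The integral covers a small neighborhood of the points of $\Sigma$ where $\mathcal S_+=S$, and is zero if there are none. The derivative $\dot f$ is taken along the incoming half. Define $A_-$ in the same way for the opposite direction.

**Theorem 2.** *Under (H), $\Delta=2(A_++A_-)(1+o(1))$ as $\hbar\to0$.*

The minimal instantons need not be unique, isolated or nondegenerate. The proofs of Theorems 1 and 2 apply to any smooth $W(z,\varphi)$ that is $2\pi$-periodic in $z$ and satisfies (H).

### 2.2. The ground trajectory

We prove the Proposition. Let $r$ solve $\ddot r=\omega_0^2\sin q$, where $q=r+\xi$. For any smooth $\Gamma(\varphi)$, take
$$
g=\dot r\sin y+\Gamma(1-\cos y),\qquad e=\dot r^2/2+\omega_0^2(1-\cos q).
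$$
Substitution gives
$$
b=\Gamma\sin y-\dot r(1-\cos y),\qquad U=(\omega_0^2\cos q-\dot\Gamma)(1-\cos y)-b^2/2. \tag{2.7}
$$
Since $b^2\le2(\dot r^2+\Gamma^2)(1-\cos y)$, condition (H) follows from
$$
\dot r^2+\Gamma^2<\omega_0^2\cos q-\dot\Gamma\quad\text{on }\Omega. \tag{2.8}
$$

Assume (2.3) and take $\Gamma=0$. The equation for $q$ can be written as
$$
q=q_0+R*(q-\sin q),\qquad q_0=\sum_j\frac{\epsilon_j\cos\varphi_j}{\nu_j^2+\omega_0^2},\qquad R(t)=\frac{\omega_0}{2}e^{-\omega_0|t|}.
$$
Put $Q=\arcsin\mu$. The right side maps the ball $\|q\|\le Q$ of $C(\Omega)$ into itself and contracts it by the factor $1-\cos Q$. The implicit function theorem, applied to translates of $q_0$, shows that the fixed point is smooth.

We have $|\dot q_0-\dot\xi|\le\omega_0\mu$ and $\int|\dot R|\,dt=\omega_0$. Hence
$$
|\dot r|\le\omega_0(\mu+Q-\sin Q)=\omega_0Q.
$$
For $\mu\le0.73$ one has $Q^2<0.68<\cos Q$, which gives (2.8).

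Now assume (2.4). Choose $r_0\in\{0,\pi\}$ so that $\cos r_0$ has the sign of $J_0(\epsilon/\nu^2)$. Seek $r-r_0$ among functions that change sign after half a period. In the mean square norm, the equation $r-r_0=\omega_0^2\partial_t^{-2}\sin q$ is a contraction with factor $\omega_0^2/\nu^2<1$. Its solution has norm at most $\omega_0^2/\nu^2$. Therefore
$$
\overline{\cos q}\ge|J_0(\epsilon/\nu^2)|-\omega_0^2/\nu^2\ge3.3\,\omega_0^2/\nu^2 .
$$
Choose $\Gamma$ so that $\Gamma+i\dot r$ is the zero-mean primitive of $\omega_0^2(e^{iq}-\overline{\cos q})$. The Cauchy–Schwarz inequality for its Fourier series gives $\dot r^2+\Gamma^2\le\pi^2\omega_0^4/3\nu^2$. The right side of (2.8) equals $\omega_0^2\,\overline{\cos q}$, and $\pi^2/3<3.3$. ∎

### 2.3. The dilute gas

We prove Theorem 1. Passing to $y$ and removing the factor $\exp[-(g+\int e\,dt)/\hbar]$ changes $E(\theta)$ by a constant. Equation (2.1) becomes
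$$
\partial_tu=\mathcal Lu,\qquad \mathcal L=\frac{\hbar}{2}\partial_y^2-b\,\partial_y-\frac{b'}{2}-\frac U\hbar .
$$
Fix an even $N\ge6$ with $N\theta\in2\pi\mathbb Z$, and work on the ring $\mathbb R/2\pi N\mathbb Z$. For small $\delta>0$, take a smooth $G$ supported in $(-\delta,\delta)$, with $0\le G\le\delta^2$ and $G(0)>0$. Put $G_n(y)=G(y-2\pi n)$ and fill all wells but one:
$$
\tilde L=L+\sum_{n\ne0}G_n,\qquad \tilde{\mathcal L}=\mathcal L-\hbar^{-1}\sum_{n\ne0}G_n .
$$
Then $\tilde L\ge c\,(\dot y^2+\operatorname{dist}(y,0)^2)$. The limit $\hbar\to0$ is taken at fixed $\delta$. Constants in $O(\delta^2)$ do not depend on $\delta$.

**Two properties of the kernel.** Let $K_T(y,y_0;\varphi)>0$ be the evolution kernel of $\tilde{\mathcal L}$. In the variable $z$, the Feynman–Kac formula expresses it as an average over Brownian bridges. This has two consequences.

(K1) For fixed $T$, the function $-\hbar\log K_T$ converges, uniformly in all its arguments, to the least action $h_T(y,y_0;\varphi)$. This is the Laplace principle of Schilder and Varadhan [15].

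(K2) After unit time, a positive solution of the equation or of its adjoint satisfies $(-\hbar\log u)''\le C$. Indeed, for each bridge the action has a bounded second derivative in the end point. By Hölder's inequality, the upper bound survives positive superposition. On the ring it follows that $|\hbar u'/u|\le C$. Also, if $-\hbar\log u$ converges uniformly, its derivative converges locally uniformly wherever the limit is $C^1$.

**The single-well state.** Let $\Phi^-(y,\varphi)$ be the least value of $\int_{-\infty}^0\tilde L\,dt$ over paths from $0$ to $y$. Let $\Phi^+(y,\varphi)$ be the least value of $\int_0^\infty\tilde L\,dt$ over paths from $y$ to $0$.

In any time interval of length $T/3$, a path of bounded action comes within $O(T^{-1/2})$ of $0$. It can be cut there and joined to the rest state at cost $O(1/T)$. Applying this to the minimizers on either side of the following equation gives
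$$
h_T(y,y_0;\varphi)=\Phi^+(y_0,\varphi)+\Phi^-(y,\varphi_T)+O(1/T). \tag{2.9}
$$
In particular, $\Phi^\pm$ are continuous.

A positive continuous kernel on a compact space contracts Hilbert's projective metric [16]. Evolving from the remote past and future, we thus obtain positive continuous functions $\psi(y,\varphi)$, $\psi^*(y,\varphi)$ and a continuous $\lambda(\varphi)$ such that
$$
\dot\psi=(\tilde{\mathcal L}+\lambda)\psi,\quad -\dot\psi^*=(\tilde{\mathcal L}^\dagger+\lambda)\psi^*,\quad \psi(0,\varphi)=1,\quad \int\psi\psi^*dy=1 .
$$
By (K1) and (2.9), for any $\eta>0$ there is a $T$ for which $K_T$ equals $e^{-(\Phi^++\Phi^-)/\hbar}$ within a factor $e^{\pm\eta/\hbar}$, if $\hbar$ is small. Hence, uniformly,
$$
-\hbar\log\psi\to\Phi^-,\qquad-\hbar\log\psi^*\to\Phi^+. \tag{2.10}
$$

Write a solution of the filled equation as $e^{-\int\lambda dt}\psi w$. The evolution $P_{t,s}$ of $w$ is a Markov operator and preserves $\langle w\rangle=\int w\psi\psi^*dy$. Over the time $T$, its transition densities from any two points have ratio at least $e^{-4\eta/\hbar}$. It therefore contracts the oscillation of $w$ by the factor $1-e^{-4\eta/\hbar}$. Since $\eta$ is arbitrary,
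$$
\|P_{t,s}w\|\le Ce^{-(t-s)/\tau}\|w\|\quad\text{if }\langle w\rangle=0,\qquad \tau=e^{o(1)/\hbar}, \tag{2.11}
$$
with an absolute constant $C$.

**Coupling the wells.** Put $\Pi\chi=\sum_ne^{-in\theta}\chi(\cdot+2\pi n)$. This operator maps onto the Bloch functions. Let $\chi$ solve
$$
\partial_t\chi=\tilde{\mathcal L}\chi+\hbar^{-1}G_0\,(\Pi\chi-\chi).
$$
Since $\Pi(G_0\Pi\chi)=\sum_nG_n\,\Pi\chi$, the function $u=\Pi\chi$ solves $\partial_tu=\mathcal Lu$ exactly.

Substituting $\chi=e^{-\int\lambda dt}\psi w$ gives the Markov evolution perturbed by
$$
\mathcal Bw=\frac{G_0}{\hbar\psi}\sum_{n\ne0}e^{-in\theta}(\psi w)(\cdot+2\pi n).
$$
A path ending within $\delta$ of a well can be completed at cost $O(\delta^2)$. So $\Phi^-=O(\delta^2)$ on the support of $G_0$, and $\Phi^-\ge S-O(\delta^2)$ on the supports of $G_{\pm1}$. On the other supports, $\Phi^-\ge2S-O(\delta^2)$, as one sees by splitting the path at the intermediate well. By (2.10),
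$$
\|\mathcal B\|\le\beta=\exp\{-[S-O(\delta^2)-o(1)]/\hbar\},\qquad\beta\tau\to0 .
$$

Split $w=m+w_\perp$ with $m=\langle w\rangle$. Then
$$
\dot m=\langle\mathcal Bw\rangle,\qquad w_\perp(t)=P_{t,0}w_\perp(0)+\int_0^tP_{t,s}(\mathcal Bw)_\perp\,ds .
$$
Suppose $\|w_\perp(0)\|\le c_1|m(0)|$, with a small absolute constant $c_1$. As long as $\|w_\perp\|\le|m|$, we have $|\dot m|\le2\beta|m|$, and (2.11) gives
$$
\|w_\perp(t)\|\le C\,(c_1e^{-t/2\tau}+\beta\tau)\,|m(t)| .
$$
This improves the assumed bound, so it holds for all $t$. Consequently
$$
\dot m/m=\langle\mathcal B1\rangle+O(\beta^2\tau+\beta e^{-t/2\tau}).
$$

Every initial function is a difference of two functions of this kind, so we have an upper bound on the growth of $\mathcal U_\theta$. For the initial function $w=1$, we have $|u|\ge\frac12e^{-\int\lambda dt}|m|$ at $y=0$, which is the matching lower bound. Thus, with a constant independent of $\theta$,
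$$
E(\theta)={\rm const}-\sum_{n\ne0}A_n\cos n\theta+O(\hbar\beta^2\tau),\qquad
A_n=\overline{\int G_0\,\psi^*\,\psi(\cdot+2\pi n)\,dy}>0. \tag{2.12}
$$

The terms with $n\ne\pm1$ are at most $\exp\{-[2S-O(\delta^2)-o(1)]/\hbar\}$. Up to errors of this size, $\Delta=2(A_1+A_{-1})$. Since $\delta$ is arbitrary, (2.5) follows.

We also have $A_{\pm1}\le\exp\{-[S-O(\delta^2)-o(1)]/\hbar\}$. For the converse, suppose $S=S_+$. Take a path of action at most $S+\delta^2$ and replace its negative excursions by rest. Stop it when it first reaches $2\pi-\delta$, and join it to $2\pi$ in unit time. This shows that $\Phi^-(2\pi,\varphi)\le S+O(\delta^2)$ for some $\varphi$. Continuity and (2.10) then give $\liminf\hbar\log A_1\ge-S-O(\delta^2)$. Letting $\delta\to0$ completes the proof. ∎

### 2.4. The prefactor

We prove Theorem 2 by evaluating $A_1$. The amplitude $A_{-1}$ is treated in the same way.

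**The filling drops out.** Fix a compact interval $I\subset(0,2\pi)$. Each half of a path through $y\in I$ costs at least some amount $2c_0>0$. A half that comes within $\delta$ of a well other than its own costs at least $S-O(\delta^2)$. For small $\delta$, it follows that on $I\times\Omega$
$$
\mathcal S_+(y,\varphi)=\Phi^-(y,\varphi)+\Phi^+(y-2\pi,\varphi) \tag{2.13}
$$
wherever either side is below $S+c_0$. Minimizers for $\Phi^\pm$ exist by coercivity. Hence the points of $I\times\Omega$ with $\mathcal S_+=S$ form a compact set and lie on minimal instantons.

**Smoothness.** Let $\gamma$ be a minimal instanton with $\gamma(0)\in I$, and let $s\le0$. Its part $t\le s$ is the only minimizer for $\Phi^-(\gamma(s),\varphi_s)$. Indeed, any other minimizer, continued by $\gamma$, would be a minimal instanton. It would solve the equation of motion and agree with $\gamma$ on a half-line.

The second variation along $\gamma$ is nonnegative on $H^1(\mathbb R)$. A null vector in $H_0^1(-\infty,s)$, extended by zero, would solve the Jacobi equation on the whole line, and hence vanish. On the half-line, the second variation is a compact perturbation of the coercive form at $y=0$. It is therefore coercive.

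Minimizers for nearby data converge to $\gamma$ in $H^1$. The convergence is weak by uniqueness, and strong because the actions converge. The implicit function theorem now shows that these minimizers are unique and that $\Phi^-$ is smooth near $(\gamma(s),\varphi_s)$. The same argument applies near $y=0$, and to $\Phi^+$.

Along a minimal instanton, $d\Phi^-/dt=L>0$. A smoothing of $\Phi^--S/2$, shifted slightly to make $0$ a regular value, is therefore an admissible $f$. From now on $f$ is any admissible function, and $I$ is chosen so that $\Sigma\subset I\times\Omega$.

**WKB asymptotics.** In the smooth region, $\dot\Phi^-+\frac12(\Phi^{-\prime})^2+b\Phi^{-\prime}=U$, and the minimizers move with velocity $v=b+\Phi^{-\prime}$. Put $k^\pm=\partial_y^2\Phi^\pm(0,\varphi)\ge c$. Expanding $d\Phi^-/dt\ge cy^2$ at $y=0$ gives $\dot k^-+2v'(0)k^-\ge2c$. So near $y=0$ the backward flow contracts exponentially in the metric $\sqrt{k^-}\,|dy|$.

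We claim that, uniformly near $y=0$ and near the points just considered,
$$
a\equiv\psi e^{\Phi^-/\hbar}\ \longrightarrow\ a^-=\exp\Big\{-\frac12\int_{-\infty}^0[v'(y(t),\varphi_t)-v'(0,\varphi_t)]\,dt\Big\}, \tag{2.14}
$$
where $y(t)$ is the minimizer. We know that $a(0,\varphi)=1$, $\log a=o(1)/\hbar$ and $|a'/a|\le C/\hbar$. Substitution gives
$$
\dot a=\frac\hbar2a''-va'+\Big(\lambda-\frac{v'}2\Big)a .
$$
Let $X_s$ be Brownian motion with variance $\hbar s$. Let $Y_s$ and $Y_s^0$ solve $dY=-v(Y,\varphi_{-s})\,ds+dX_s$ with the same noise, starting from $y$ and from $0$. While $Y$ stays in the smooth region, Itô's formula shows that
$$
\mathcal M_s=a(Y_s,\varphi_{-s})\exp\int_0^s\Big(\lambda-\frac{v'}2\Big)ds'
$$
is a martingale. So is the corresponding $\mathcal M_s^0$.

Take $T=\log^2\hbar$ and a small fixed $\varkappa>0$. Stop at the first time $T_*$ at which $X$ has changed by $\varkappa$ within an interval of length at most $1$. Then $\mathbb P(T_*<T)\le e^{-c\varkappa^2/\hbar}$. Before $T_*$, both processes stay within $C\varkappa$ of their classical trajectories, and $|Y_s-Y_s^0|\le Ce^{-cs}$. This follows from Gronwall's inequality on a bounded time interval and from the contraction afterwards.

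The identity $\mathbb E\mathcal M^0_{\min(s,T_*)}=1$ and positivity give $\int_0^s\lambda\,ds'\le o(1)/\hbar$ for $s\le T$. Hence the event $T_*<T$ contributes an exponentially small amount to both expectations.

On the complementary event, the bound on $a'/a$ gives $a(Y_T)/a(Y_T^0)\to1$. Also, $v'(Y_s)-v'(Y_s^0)$ differs from its classical value by at most $C\min(\varkappa,e^{-cs})$. Thus
$$
\mathcal M_T/\mathcal M_T^0=a^-\,[1+O(\varkappa|\log\varkappa|)+o(1)].
$$
Taking expectations and then letting $\varkappa\to0$ proves (2.14).

Since $v'=\dot\zeta^-/\zeta^-$ along the minimizer, we have $a^-=\zeta^-(0)^{-1/2}$. Reversing time gives the amplitude $\zeta^+(0)^{-1/2}$ for $\psi^*/\psi^*(0,\varphi)$. Laplace's method applied to $\int\psi\psi^*dy=1$ yields
$$
\psi^*(0,\varphi)=\sqrt{\frac{k^-+k^+}{2\pi\hbar}}\,(1+o(1)),\qquad k^-+k^+=\dot\zeta_0^-(0)-\dot\zeta_0^+(0). \tag{2.15}
$$

**The flux.** The density $\rho=\psi(y)\psi^*(y-2\pi)$ satisfies
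$$
\dot\rho+(V\rho)'=\hbar^{-1}(G_0-G_1)\rho,\qquad V=b+\frac\hbar2\,\partial_y\log\frac{\psi^*(y-2\pi)}{\psi(y)} .
$$
Integrating in $y$ and $\varphi$ over the domain between $\Sigma$ and $y=3\pi$, we get
$$
A_1=\hbar\int\delta(f)\,(\nu\cdot\partial_\varphi f+Vf')\,\rho\,dy\,d\varphi-\hbar\,\overline{V\rho}\,\big|_{y=3\pi}.
$$
By (K2), $V$ is bounded. The last term is $O(e^{-(S+c)/\hbar})$, because $\Phi^-(3\pi,\varphi)>S$. By (2.10) and (2.13), the same bound holds for the part of $\Sigma$ outside any neighborhood of the minimal instantons.

Inside a small neighborhood, (K2) shows that $V$ converges to the mean of the incoming and outgoing velocities. These velocities coincide on minimal instantons, where the bracket therefore tends to $\dot f>0$. Inserting (2.13)–(2.15) gives (2.6), and (2.12) completes the proof. ∎

### 2.5. Weak forces with several frequencies

**Corollary.** *Let $\nu_1,\dots,\nu_d$ be rationally independent, with $M=d$, and put*
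$$
\kappa_j=\frac{2\pi\epsilon_j}{\nu_j\cosh(\pi\nu_j/2\omega_0)}.
$$
*If $\hbar\to0$ and $\sum_j\epsilon_j^2=o(\hbar)$, then*
$$
\Delta=16\,\omega_0^{3/2}\sqrt{\frac\hbar\pi}\;e^{-8\omega_0/\hbar}\prod_{j=1}^dI_0\Big(\frac{\kappa_j}{\hbar}\Big)\,(1+o(1)), \tag{2.16}
$$
*where $I_0$ is the modified Bessel function. If instead $\epsilon_j=\epsilon c_j$, with fixed $c_j\ne0$ and a sufficiently small fixed $\epsilon\ne0$, then*
$$
\Delta\sim C\,\hbar^{(d+1)/2}e^{-S/\hbar},\qquad S=8\omega_0-\sum_j|\kappa_j|+O(\epsilon^2). \tag{2.17}
$$

*Proof.* Take $f=y-\pi$. At zero force, every point of $\Sigma$ lies on the minimal instanton $\gamma_0=4\arctan e^{\omega_0t}$. Include the amplitudes among the parameters in the smoothness argument of §2.4. It then covers all of $\Sigma$ for small amplitudes. The estimates above are uniform in these amplitudes, and (2.6) may be integrated over the whole torus.

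At zero force, $\dot f=2\omega_0$, $\zeta_0^\pm=e^{\mp\omega_0t}$ and $\zeta^\pm=1/(2\cosh\omega_0t)$. So the prefactor in (2.6) is $4\omega_0^{3/2}\sqrt{\hbar/\pi}$.

With $\Gamma=0$, Eq. (2.7) gives
$$
L=\frac{\dot y^2}{2}+(1-\cos y)(\omega_0^2\cos q+\dot r\dot y).
$$
To first order in the amplitudes, $\cos q=1$ and
$$
\dot r=\sum_j\frac{\epsilon_j\omega_0^2\sin(\varphi_j+\nu_jt)}{\nu_j(\nu_j^2+\omega_0^2)} .
$$
We also have
$$
(1-\cos\gamma_0)\dot\gamma_0=\frac{4\omega_0}{\cosh^3\omega_0t},\qquad
\int_{-\infty}^\infty\frac{\cos\ell s}{\cosh^3s}\,ds=\frac{\pi(1+\ell^2)}{2\cosh(\pi\ell/2)} .
$$
Hence, on the sections $y=\pm\pi$,
$$
\mathcal S_\pm=8\omega_0\pm\sum_j\kappa_j\sin\varphi_j+O\Big(\sum_j\epsilon_j^2\Big)\quad\text{in }C^2(\Omega).
$$
Integration over $\varphi$ gives (2.16). For small fixed $\epsilon$, each $\mathcal S_\pm$ has a unique minimum, which is nondegenerate. Laplace's method gives (2.17). ∎

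The quantity $\nu_j|\kappa_j|$ is the amplitude of the Melnikov energy change along the separatrix. So the enhancement is governed by the separatrix splitting, as Ref. [5] anticipated. Its exact form, however, is the product in (2.16), whose deviation from $1$ is quadratic in the force when $|\kappa_j|\ll\hbar$. The linear term in (2.17) is the analogue of the logarithmic susceptibility of Ref. [10].

### 2.6. Absence of destructive interference

Ref. [6] suggested that interference of instanton contributions might suppress unwanted tunneling between qubits. In the Euclidean model this cannot happen. The next theorem does not require (H).

**Theorem 3.** *For all amplitudes and frequencies, all $\hbar>0$ and all $\theta$,*
$$
E(\theta)-E(0)\ge E_{\rm st}(\theta)-E_{\rm st}(0). \tag{2.18}
$$
*For every fixed force $F\not\equiv0$, the exponent is strictly better than the static one:*
$$
\liminf_{\hbar\to0}\hbar\log\Delta>-8\omega_0 . \tag{2.19}
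$$

*Proof of (2.18).* For a continuous real function $\sigma(s)$, put
$$
Z_\sigma(\ell)=\mathbb E\exp\Big\{i\ell X_T-\frac{\omega_0^2}{\hbar}\int_0^T[1-\cos(X_s+\sigma(s))]\,ds\Big\}.
$$
Let $\hat X$ be an independent copy of the Brownian motion $X$. The processes $X^\pm=(\hat X\pm X)/2$ are independent and identically distributed. For any real $\sigma_0$,
$$
\begin{aligned}
\cos X+\cos(\hat X+\sigma)&=2\cos(X^++\sigma/2)\cos(X^-+\sigma/2),\\
\cos\ell X-\cos(\ell\hat X+\sigma_0)&=2\sin(\ell X^++\sigma_0/2)\sin(\ell X^-+\sigma_0/2).
\end{aligned}
$$
Write $Z_0(\ell)Z_\sigma(0)-Z_0(0)\operatorname{Re}[e^{i\sigma_0}Z_\sigma(\ell)]$ as an expectation over $X$ and $\hat X$, and expand the exponential. The result is a convergent sum, with positive coefficients, of the terms
$$
\int_{[0,T]^n}\Big(\mathbb E\Big[\sin\Big(\ell X_T^++\frac{\sigma_0}{2}\Big)\prod_{i=1}^n\cos\Big(X^+_{s_i}+\frac{\sigma(s_i)}{2}\Big)\Big]\Big)^2d^ns\ \ge0 .
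$$
Since $\sigma_0$ is arbitrary,
$$
|Z_\sigma(\ell)|\le Z_\sigma(0)\,Z_0(\ell)/Z_0(0).
$$

Take $\sigma(s)=z+\xi(\varphi_{T-s})$ and $\ell\in\theta/2\pi+\mathbb Z$. By the Feynman–Kac formula, the left side is the modulus of the evolved plane wave $e^{i\ell z}$. Positivity of the static ground state gives $Z_0(0)\ge c\,e^{-TE_{\rm st}(0)/\hbar}$. Hence, uniformly in $\ell$, $T$ and $\varphi$,
$$
\|\mathcal U_\theta(T)e^{i\ell z}\|\le C\,\|\mathcal U_0(T)\|\,\|\mathcal U^{\rm st}_\theta(T)\|\,e^{TE_{\rm st}(0)/\hbar}.
$$
Evolution over unit time maps continuous Bloch functions boundedly into $C^1$, where Fourier series converge absolutely. Summing over $\ell$ and letting $T\to\infty$ proves (2.18).

*Proof of (2.19).* Consider (2.1) on a ring of length $4\pi$. Let $z(t)$ minimize the action between two given points over $[-T,T]$, and put $x=z+\xi$. Let $\gamma$ equal $\gamma_0$ for $|t|\le T-1$, and join it linearly to $0$ and $2\pi$ at the two ends.

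Both paths $z\pm\gamma$ end at the point of the ring opposite to $z(T)$. The mean of their actions exceeds that of $z$ by
$$
\int\Big[\frac{\dot\gamma^2}{2}+\omega_0^2(1-\cos\gamma)\Big]dt-\omega_0^2\int(1-\cos x)(1-\cos\gamma)\,dt . \tag{2.20}
$$
The first integral tends to $8\omega_0$ as $T\to\infty$.

We claim that $\int_{-1}^1(1-\cos x)\,dt$ has a positive lower bound over all phases and all solutions of $\ddot x=\omega_0^2\sin x-F$. The integral tends to $2$ as $|\dot x(0)|\to\infty$. If its infimum were zero, compactness would therefore give a solution resting in a well on $[-1,1]$. This would force $F\equiv0$.

So, for a large fixed $T$, expression (2.20) is at most some $S_*<8\omega_0$. Applied to (2.1), property (K1) shows that the kernel over $[-T,T]$ satisfies
$$
K(z+2\pi,z_0)\ge\varrho\,K(z,z_0),\qquad\varrho=e^{-(S_*+o(1))/\hbar},
$$
for all points and phases. The antiperiodic kernel is the difference of these two kernels, and the periodic kernel is their sum. The modulus of the former is thus at most $1-\varrho$ times the latter. Iteration gives $\Delta\ge\hbar\varrho/2T$, which proves (2.19). ∎

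## 3. Conclusion

The dilute instanton gas describes the Euclidean driven pendulum whenever condition (H) holds, and in particular in the domains (2.3) and (2.4). A narrow stochastic layer, an unresolved first resonance and the restriction $\nu>\omega_0$ are all unnecessary. The zone width is fixed by the instantons of least action through (2.6). For a weak fixed force, each independent frequency adds a factor $\hbar^{1/2}$ to the prefactor.

The lower bounds of Theorem 3 hold for all parameters, although we have not obtained exact asymptotics where (H) fails. They also show a limitation of the model. A real force oscillating in Euclidean time can only assist tunneling, so it cannot reproduce the coherent destruction of tunneling seen in real time [2].
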